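\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\bb}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Infinitely many sign-changing solutions for an attractive Schr\"odinger system with generic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
\[
\begin{cases}-\Delta u_1+\la_1u_1=\mu_1u_1^3+\bb u_1u_2^2&\text{in }\Om,\\
-\Delta u_2+\la_2u_2=\mu_2u_2^3+\bb u_1^2u_2&\text{in }\Om,\\
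u_1=u_2=0&\text{on }\partial\Om,\end{cases}
\]
on an arbitrary smooth bounded domain $\Om\subset\R^N$, $N=2,3$, with $\la_i,\mu_i>0$. For $\bb<0$, Chen, Lin and Zou found unbounded sequences of sign-changing solutions and of semi-nodal solutions. We prove that the first result extends to every $\bb>0$, for a residual set of $(\mu_1,\mu_2)$. For arbitrary $\mu_1,\mu_2$ it extends to all $\bb\ge1$ outside a set of finite logarithmic measure. The second result extends to no $\bb>0$: solutions with one positive component are bounded a priori. The main tool is a parity argument for a two-parameter family of level sets, which detects nontrivial solutions without any information on the energies or Morse indices of the semi-trivial ones.
\end{abstract}

\section{Introduction}

Two-component beams in Kerr media and binary Bose--Einstein condensates are modelled by the Gross--Pitaevskii equations
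\[
-i\partial_t\Phi_j=\Delta\Phi_j+\mu_j|\Phi_j|^2\Phi_j+\bb|\Phi_{3-j}|^2\Phi_j,\qquad j=1,2.
\]
The components repel each other if $\bb<0$ and attract each other if $\bb>0$. Standing waves $\Phi_j=e^{i\la_jt}u_j(x)$ with real profiles and Dirichlet data solve
\begin{equation}\label{sys}
\begin{cases}-\Delta u_1+\la_1u_1=\mu_1u_1^3+\bb u_1u_2^2&\text{in }\Om,\\
-\Delta u_2+\la_2u_2=\mu_2u_2^3+\bb u_1^2u_2&\text{in }\Om,\\
u_1=u_2=0&\text{on }\partial\Om.\end{cases}
\end{equation}
Throughout, $\Om\subset\R^N$ is a smooth bounded domain, $N\in\{2,3\}$, and $\la_1,\la_2,\mu_1,\mu_2>0$. Solutions are taken in $H^1_0(\Om)\times H_0^1(\Om)$; they are smooth up to the boundary.

\begin{definition}
A solution is \emph{nontrivial} if neither component is identically zero, and \emph{semi-trivial} if exactly one is. It is \emph{sign-changing} if both components change sign, and \emph{semi-nodal} if one changes sign and the other is positive. We say that \eqref{sys} has \emph{property} $(P)$ if it has sign-changing solutions $(u_{n,1},u_{n,2})$ with
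\[
\|u_{n,1}\|_{L^\infty(\Om)}+\|u_{n,2}\|_{L^\infty(\Om)}\to\infty .
\]
\end{definition}

In the repulsive case, Chen, Lin and Zou \cite[Theorem 1.1]{CLZ} proved $(P)$ for every $\bb<0$. They also found an unbounded sequence of semi-nodal solutions \cite[Theorem 1.3]{CLZ}. Independently, Liu, Liu and Wang \cite{LLW} treated repulsive systems with any number of components. For $\bb=0$ the equations decouple and both results are classical.

In the attractive case, the results on general domains give finitely many solutions. For each $k$ there is $\bb_k>0$ such that \eqref{sys} has $k$ sign-changing and $k$ semi-nodal solutions when $0<\bb<\bb_k$; see \cite{CLZ2}, and \cite{SW} for an earlier result. Clapp and Szulkin \cite{CS} obtained $k$ nontrivial solutions when $\bb$ exceeds a threshold depending on $k$. More is known under radial symmetry, see \cite{MMP,LW,LMW}. If $\la_1=\la_2$, and either $\mu_1=\mu_2$ or $\bb$ lies outside the closed interval between $\mu_1$ and $\mu_2$, then $(P)$ follows by taking both components proportional to a solution of the scalar equation.

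This leaves the question {\it whether \eqref{sys} has infinitely many sign-changing solutions for a fixed $\bb>0$}. On a general domain with $\la_1\ne\la_2$, we know of no choice of $\mu_1,\mu_2,\bb>0$ for which even infinitely many nontrivial solutions had been found. The difficulty is that, for $\bb>0$, a high minimax level may be attained at one of the infinitely many semi-trivial solutions. Our main result answers the question for generic coefficients. Recall that a set is \emph{residual} if it contains a countable intersection of dense open sets.

\begin{theorem}\label{th1}
Let $N=2,3$, let $\Om\subset\R^N$ be a smooth bounded domain, and let $\la_1,\la_2>0$.
\begin{itemize}
\item[$(1)$] For every $\bb>0$, property $(P)$ holds for all $(\mu_1,\mu_2)$ in a residual subset of $(0,\infty)^2$.
\item[$(2)$] There is an at most countable set $\mathcal C$, depending only on $\Om,\la_1,\la_2$, such that if $\bb,\mu_2>0$ and $\bb/\mu_2\notin\mathcal C$, then $(P)$ holds for all $\mu_1$ in a residual subset of $(0,\infty)$.
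\item[$(3)$] For all $\bb,\mu_2>0$, system \eqref{sys} has infinitely many sign-changing solutions for all $\mu_1$ in a dense subset of $(0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
No symmetry is assumed, and $\bb$ need be neither small nor large. In particular the range $\mu_1<\bb<\mu_2$ is covered, in which there is no positive solution when $\la_1=\la_2$ (see \cite{S}).
\end{remark}

A residual set can have measure zero. The next result concerns measure, and allows arbitrary $\mu_1,\mu_2$.

\begin{theorem}\label{th2}
Let $\Om,\la_1,\la_2$ be as in Theorem \ref{th1}, and let $\mu_1,\mu_2>0$. There is a Borel set $\mathcal B\subset[1,\infty)$ with $\int_{\mathcal B}d\bb/\bb<\infty$ such that $(P)$ holds for every $\bb\in[1,\infty)\setminus\mathcal B$.
\end{theorem}

Semi-nodal solutions behave in the opposite way.

\begin{theorem}\label{th3}
Let $\Om,\la_1,\la_2$ be as in Theorem \ref{th1}, and let $(\mu_1,\mu_2,\bb)$ range over a compact subset of $(0,\infty)^3$. There is a constant $C$ such that every solution of \eqref{sys} with at least one positive component satisfies
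$\|u_1\|_{L^\infty(\Om)}+\|u_2\|_{L^\infty(\Om)}\le C$.
\end{theorem}

\begin{remark}
Together with \cite[Theorem 1.3]{CLZ}, this shows that \eqref{sys} has an unbounded sequence of semi-nodal solutions if and only if $\bb\le0$. A priori bounds were known when both components are positive \cite{DWW,QS}, and for radial solutions with prescribed nodal numbers \cite{Q,LM}. Theorem \ref{th3} assumes nothing about the other component.
\end{remark}

\begin{remark}
We expect $(P)$ to hold for all $\mu_1,\mu_2,\bb>0$, but we do not prove this. The topological argument of Section 2 cannot do so by itself. Indeed, it applies equally to the nonlocal system
\[
-\Delta u_j+\la_ju_j=\Big(\mu_j\int_\Om u_j^2+\bb\int_\Om u_{3-j}^2\Big)u_j,\qquad j=1,2.
\]
If $\bb^2=\mu_1\mu_2$, this system has no nontrivial solution unless $\sqrt{\mu_1/\mu_2}$ is the quotient of an eigenvalue of $-\Delta+\la_1$ by an eigenvalue of $-\Delta+\la_2$.
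\end{remark}

We use the following notation. The norm of $L^p(\Om)$ is $|\cdot|_p$, and $\|v\|_{\la_i}^2=\int_\Om(|\nabla v|^2+\la_iv^2)$. Elements of $H=H_0^1(\Om)\times H_0^1(\Om)$ are written $u=(u_1,u_2)$, with $\|u\|_H^2=\|u_1\|_{\la_1}^2+\|u_2\|_{\la_2}^2$. The unit sphere of $H$ is $S$, and $\nabla_S$ is the gradient along $S$. We put $\sg_1u=(-u_1,u_2)$ and $\sg_2u=(u_1,-u_2)$. Let $H_n\subset H$ consist of the pairs whose components lie in the span of the first $n$ Dirichlet eigenfunctions, and let $P_n$ be the orthogonal projection onto $H_n$. Then $|u-P_nu|_4\to0$ uniformly on $S$. The letters $c,C$ denote positive constants which may change from line to line.

Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections 2, 3 and 4 respectively. Section 4 is independent of the other two, which use Theorem \ref{th3} only to see that large nontrivial solutions change sign. In Section 2 we show that, in the absence of nontrivial solutions, the reduced homology of a level set splits into two parts, one for each kind of semi-trivial solution. The involutions $\sg_1,\sg_2$ make both parts even-dimensional, while the antipodal map makes the total dimension odd. The use of contractibility of level sets to obtain generic multiplicity goes back to Bahri \cite{B}, who studied a scalar equation with a forcing term. Creating solutions by moving a parameter and concluding with Baire's theorem is also the scheme of Irie, Marques and Neves \cite{IMN}. In Section 3 we differentiate minimax values in $\bb$, in the spirit of Struwe's monotonicity trick \cite{St}. Section 4 uses the doubling argument of \cite{PQS}, and the Pohozaev identity on well-chosen spheres as in \cite{So,QS}.

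\section{Proof of Theorem \ref{th1}}

Multiplying solutions by $\sqrt{\mu_2}$, we reduce to the coefficients $(\mu_1,\mu_2,\bb)=(m,1,\rho)$, where $m=\mu_1/\mu_2$ and $\rho=\bb/\mu_2$. Fix $\rho>0$. For $p=(s,t)\in(0,\infty)^2$ define
\[
A_1(u)=\int_\Om u_1^4,\qquad A_2(u)=\int_\Om(u_2^4+2\rho u_1^2u_2^2),\qquad J_p=sA_1+tA_2,
\]
\[
X_p=\{u\in S:J_p(u)>1\},\qquad K_p=\{u\in S:J_p(u)=1,\ \nabla_SJ_p(u)=0\}.
\]
We write $p\le q$, or $p<q$, if the inequality holds in both coordinates. Clearly $X_p\subset X_q$ when $p\le q$.

We have $\nabla_SJ_p(u)=\nabla J_p(u)-4J_p(u)u$, and $\nabla J_p$ is a compact map. Hence $J_p|_S$ satisfies the Palais--Smale condition at positive levels. Moreover,
\begin{equation}\label{scale}
u\in K_p\iff u\in S\text{ and }\sqrt t\,u\text{ solves \eqref{sys} with coefficients }(s/t,1,\rho).
\end{equation}
Let $\Sigma_i$ be the set of $s>0$ for which $-\Delta v+\la_iv=sv^3$ has a solution $v\in H_0^1(\Om)$ with $\|v\|_{\la_i}=1$. Then $K_p$ contains a semi-trivial element if and only if $p$ belongs to
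\[
\mathcal L=(\Sigma_1\times\R)\cup(\R\times\Sigma_2).
\]

\begin{definition}
A point $p\in\Sigma_1\times\Sigma_2$ is called a \emph{crossing}. It is \emph{degenerate} if for every $\alpha>0$ there is $u\in K_p$ with $\alpha A_1(u)=A_2(u)$.
\end{definition}

Such a $u$ has $A_1(u),A_2(u)>0$. Thus, at a degenerate crossing, $K_p$ contains uncountably many nontrivial elements.

We need the \L ojasiewicz--Simon inequality (\cite{Si}; see \cite[Theorem 1]{FM} for this form). If $f$ is real analytic near a critical point $x_0$ in a Hilbert space, and $f''(x_0)$ is Fredholm of index zero, then for some $\theta\in(0,1/2]$
\begin{equation}\label{LS}
|f(x)-f(x_0)|^{1-\theta}\le C\|\nabla f(x)\|\qquad\text{near }x_0.
\end{equation}
In particular, all critical points near $x_0$ have the same value. Through an analytic chart, \eqref{LS} applies to $f|_S$ at a critical point $u$ whenever $f$ is analytic near $u$ in $H$, $f''(u)$ is compact and $f'(u)u\ne0$. Indeed, the Hessian of $f|_S$ is the restriction of $f''(u)-(f'(u)u)\langle\cdot,\cdot\rangle$ to $T_uS$. This covers $f=J_p$.

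\begin{lemma}\label{count}
The sets $\Sigma_i\cap(0,L]$ are finite for every $L$. The set $\mathcal C$ of those $\rho>0$ for which a degenerate crossing exists is at most countable.
\end{lemma}

\begin{proof}
We have $s\in\Sigma_i$ if and only if $1/s$ is a critical value of $|v|_4^4$ on $\{\|v\|_{\la_i}=1\}$. The critical points with value at least $1/L$ form a compact set, and by \eqref{LS} the value is locally constant on it. This proves the first claim.

The crossings form a countable set which does not depend on $\rho$. Fix one, $p=(s,t)$. Let $Z$ be the set of nontrivial $u$ which belong to $K_p$ for some $\rho>0$. By unique continuation, $D(u):=2t\int_\Om u_1^2u_2^2$ is positive on $Z$. On $\{D>0\}$ put
\[
f(u)=\big(1-s|u_1|_4^4-t|u_2|_4^4\big)/D(u).
\]
This function is analytic, has compact Hessian, and does not depend on $\rho$. For each $\rho$ we have $f-\rho=(1-J_p)/D$. So if $u\in Z$ corresponds to $\rho$, then $f(u)=\rho$ and $f'(u)=-J_p'(u)/D(u)$. Hence $u$ is a critical point of $f|_S$ with $f'(u)u=-4/D(u)\ne0$. By \eqref{LS}, $f$ is locally constant on the separable metric space $Z$, so $f(Z)$ is at most countable.
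\end{proof}

\begin{lemma}\label{deform}
Let $f_0\le f_1$ be bounded smooth functions on $S$, and let $f_\tau=(1-\tau)f_0+\tau f_1$. Suppose that, for some $\eta>0$, we have $\|\nabla_Sf_\tau(u)\|_H\ge\eta$ whenever $\tau\in[0,1]$ and $|f_\tau(u)-1|\le\eta$. Then the inclusion $\{f_0>1\}\subset\{f_1>1\}$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(1-\eta,1+\eta)$ equal to $1$ near $1$. The time-dependent vector field $-\zeta(f_\tau)(f_1-f_0)\nabla_Sf_\tau/\|\nabla_Sf_\tau\|_H^2$ is bounded and smooth; let $\phi_\tau$ be its flow. The function $\tau\mapsto f_\tau(\phi_\tau(u))$ has zero derivative whenever its value is near $1$. So $\phi_\tau$ maps $\{f_0>1\}$ homeomorphically onto $\{f_\tau>1\}\subset\{f_1>1\}$. Thus the inclusion $\phi_0$ is homotopic to the homeomorphism $\phi_1$.
\end{proof}

The next lemma contracts $X_p$ inside a slightly larger set, while respecting either one of the two symmetries.

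\begin{lemma}\label{contract}
Let $m>0$, $\kappa>1$ and $i\in\{1,2\}$. If $t$ is large and $p=(mt,t)$, then $X_p$ contains a fixed point of $\sg_i$, and the inclusion $X_p\subset X_{\kappa p}$ is homotopic to a constant map through maps commuting with $\sg_i$.
\end{lemma}

\begin{proof}
Write $J=J_{(m,1)}$, so that $X_p=\{u\in S:J(u)>1/t\}$. The first assertion is clear. Let $\psi_\tau$ be the flow of a smooth compactly supported vector field on $\R^N$ which points strictly inward along $\partial\Om$. Extending $u\in S$ by zero, put
\[
T_\tau u=u\circ\psi_\tau^{-1}/\|u\circ\psi_\tau^{-1}\|_H\in S,\qquad\tau\ge0.
\]
This is continuous in $(\tau,u)$ and commutes with $\sg_i$. By a change of variables there is $\tau_0>0$ such that $J(T_\tau u)\ge\kappa^{-1/2}J(u)$ for all $u\in S$ and $\tau\in[0,\tau_0]$. So $T_\tau$ maps $X_p$ into $X_{\kappa p}$ for these $\tau$.

Choose $e\in S$, supported in $\Om\setminus\psi_{\tau_0}(\overline\Om)$, with $e_i=0$. Then $\sg_ie=e$. For $u\in X_p$, the supports of $v=T_{\tau_0}u$ and $e$ are disjoint. Hence $v_\vartheta=\sqrt{1-\vartheta}\,v+\sqrt\vartheta\,e$ lies in $S$ for $\vartheta\in[0,1]$, and
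\[
J(v_\vartheta)=(1-\vartheta)^2J(v)+\vartheta^2J(e)\ge\Big(\frac1{J(v)}+\frac1{J(e)}\Big)^{-1}>\Big(\kappa^{1/2}t+\frac1{J(e)}\Big)^{-1}.
\]
For large $t$ the right side exceeds $1/(\kappa t)$. So $v_\vartheta$ continues the homotopy, inside $X_{\kappa p}$, to the constant $e$.
\end{proof}

We now recall some topology. Homology is singular, with $\mathbb Z_2$ coefficients, and an \emph{equivalence} is a map inducing an isomorphism on $H_*$. For a space $X$ with an involution $\sg$, let $H^\sg_*(X)=H_*((X\times S^\infty)/\mathbb Z_2)$ be its Borel homology. It equals $H_*(X/\sg)$ for a free action on a manifold. The transfer sequence of a double cover \cite[Section 2.B]{H} gives a natural exact sequence, for spaces and for pairs,
\begin{equation}\label{transfer}
\cdots\to H_k^\sg\to H_k\to H_k^\sg\to H^\sg_{k-1}\to\cdots.
\end{equation}
Reduced groups $\widetilde H_*$ and $\widetilde H_*^\sg$ are the kernels of the maps induced by $X\to\mathrm{point}$. If $X$ has a fixed point, these maps split and \eqref{transfer} holds for the reduced groups too. We use three standard facts.

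\begin{itemize}
\item[(T1)] An equivariant equivalence of spaces or pairs is an isomorphism on $H_*^\sg$. Indeed, for its algebraic mapping cone, \eqref{transfer} gives $H_k^\sg\cong H^\sg_{k-1}$ for all $k$, so these groups vanish.
\item[(T2)] Let $Y'\subset Y$ be open subsets of a finite-dimensional sphere, invariant under a linear involution $\sg$. If all fixed points in $Y$ lie in $Y'$, then $H_k^\sg(Y,Y')=0$ for large $k$. To see this, excise the fixed set and pass to the quotient manifolds.
\item[(T3)] Let $W=\bigoplus_{k\ge0}W_k$ and $W^\sg=\bigoplus_{k\ge0}W_k^\sg$ form an exact sequence of the shape \eqref{transfer}. If $\dim W<\infty$ and $W_k^\sg=0$ for large $k$, then $\dim W$ is even. Indeed, each $W_k^\sg$ is finite-dimensional by induction on $k$, and it occurs twice in a finite exact sequence.
\end{itemize}

For $T>0$, let $\cG_T$ be the set of $m>0$ for which \eqref{sys}, with coefficients $(m,1,\rho)$, has a nontrivial solution with $\|u\|_H^2>T$. For a nonempty open interval $I\subset(0,\infty)$ put
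\[
\cU=\cU(I,T)=\{(s,t):s/t\in I,\ t>T\}.
\]
Our aim is to exclude the following situation:
\begin{equation}\label{hyp}
\cU\text{ contains no degenerate crossing, and }I\setminus\cG_T\text{ is dense in }I.
\end{equation}
Rectangles below have sides parallel to the axes, and may reduce to segments.

\begin{lemma}\label{chamber}
Assume \eqref{hyp}. If $p\le p'$ and the closed rectangle with opposite vertices $p,p'$ lies in $\cU\setminus\mathcal L$, then $X_p\subset X_{p'}$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemma \ref{count}, the rectangle lies in an open rectangle $R\subset\cU\setminus\mathcal L$. Call $(s,t)\in R$ \emph{free} if $s/t\notin\cG_T$. Free points are dense in $R$. If $q$ is free and $aq,bq\in R$ with $a<b$, then $K_{\tau q}=\emptyset$ for all $\tau\in[a,b]$, by \eqref{scale}. By the Palais--Smale condition and Lemma \ref{deform}, $X_{aq}\subset X_{bq}$ is an equivalence.

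We claim that $X_q\subset X_{q'}$ is an equivalence for all free $q<q'$. If $q,q'$ are close enough, there are $a<1<b$ with $aq'\le q<q'\le bq$ and $aq',bq\in R$. Since $X_{aq'}\subset X_{q'}$ and $X_q\subset X_{bq}$ are equivalences, $H_*(X_q)\to H_*(X_{q'})$ is both onto and one-to-one. In general, subdivide the segment from $q$ to $q'$ finely and move the division points to nearby free points.

Now fix a free $q<p$. Choose free points $q=q_1<q_2<\cdots$ converging to $p$. Then $X_p$ is the increasing union of the open sets $X_{q_n}$, so $H_*(X_p)$ is the direct limit of the $H_*(X_{q_n})$. Hence $X_q\subset X_p$ is an equivalence. The same holds for $X_q\subset X_{p'}$, and the lemma follows.
\end{proof}

Call a rectangle $[s,s']\times[t,t']$ \emph{excisive} if the inclusion of pairs
\[
(X_{(s',t)},X_{(s,t)})\subset(X_{(s',t')},X_{(s,t')})
\]
is an equivalence. This says that the total complex of the square of singular chain complexes is acyclic, so the condition is symmetric in the two coordinates. It follows that two excisive rectangles with a common side have an excisive union. An excisive rectangle has a Mayer--Vietoris sequence
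\begin{equation}\label{MV}
\begin{split}
\cdots\to H_{k+1}(X_{(s',t')})\xrightarrow{\ \partial\ }H_k(X_{(s,t)})&\to H_k(X_{(s',t)})\oplus H_k(X_{(s,t')})\\
&\to H_k(X_{(s',t')})\to\cdots,
\end{split}
\end{equation}
which is natural under maps of squares. By (T1), the same is true for $H_*^{\sg_i}$.

\begin{lemma}\label{excisive}
Assume \eqref{hyp}. Every closed rectangle in $\cU$ with no vertex on $\mathcal L$ is excisive.
\end{lemma}

\begin{proof}
If $[s,s']\cap\Sigma_1=\emptyset$, both pairs in the definition have zero homology by Lemma \ref{chamber}, so the rectangle is excisive. The case $[t,t']\cap\Sigma_2=\emptyset$ is symmetric. By subdivision and Lemma \ref{count}, it remains to find arbitrarily small excisive rectangles centred at a given crossing $p=(s,t)\in\cU$.

As $p$ is not degenerate, there is $\alpha>0$ such that $\omega=\alpha A_1-A_2$ has no zero on the compact set $K_p$. Let $d=\min_{K_p}|\omega|$. Take a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[d,\infty)$. Put $\chi_1=\chi(\omega)$, $\chi_2=\chi(-\omega)$, and for $j,k\in\{0,1\}$,
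\[
h_{jk}=(2j-1)\alpha A_1+(2k-1)A_2,\qquad
g_{jk}=(2j\chi_1-1)\alpha A_1+(2k\chi_2-1)A_2.
\]
The sets $\{J_p+\e h_{jk}>1\}$ are the sets $X_q$ at the four vertices $q$ of $[s-\alpha\e,s+\alpha\e]\times[t-\e,t+\e]$. Since $g_{jk}\le h_{jk}$, they contain the open sets $Y_{jk}=\{J_p+\e g_{jk}>1\}$. Since $\chi_1\chi_2=0$, we have
\[
Y_{10}\cap Y_{01}=Y_{00},\qquad Y_{10}\cup Y_{01}=Y_{11}.
\]
By excision, $(Y_{10},Y_{00})\subset(Y_{11},Y_{01})$ is an equivalence. So it suffices to show that each inclusion $Y_{jk}\subset\{J_p+\e h_{jk}>1\}$ is an equivalence for small $\e$.

Let $g^\tau=(1-\tau)g_{jk}+\tau h_{jk}$. On $K_p\cap\{\omega>0\}$, both $g_{jk}$ and $h_{jk}$ have the strict sign of $2j-1$. On $K_p\cap\{\omega<0\}$, both have the strict sign of $2k-1$. Hence $g^\tau$ has no zero on $K_p$ for $\tau\in[0,1]$.

We claim that Lemma \ref{deform} applies to $f_\tau=J_p+\e g^\tau$ with $\eta=\e^2$, for all small $\e$. Otherwise there are $\e_n\to0$, $\tau_n\to\tau$ and $u^n\in S$ with
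\[
|J_p(u^n)+\e_ng^{\tau_n}(u^n)-1|\le\e_n^2,\qquad\|\nabla_SJ_p(u^n)\|_H\le C\e_n.
\]
A subsequence of $u^n$ converges to some $u\in K_p$. By \eqref{LS}, $J_p(u^n)-1=o(\e_n)$. The first inequality then gives $g^\tau(u)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{parity}
Situation \eqref{hyp} cannot occur.
\end{lemma}

\begin{proof}
Assume \eqref{hyp}. Fix $m\in I$ and $\kappa>1$ with $[\kappa^{-2}m,\kappa^2m]\subset I$. For $j,k\in\{0,1,2\}$ put
\[
p_{jk}=(\kappa^jmt,\kappa^kt),\qquad X_{jk}=X_{p_{jk}}.
\]
Here $t>T$ is chosen so that no $p_{jk}$ lies on $\mathcal L$, and so large that Lemma \ref{contract} applies to $X_{00}\subset X_{11}$ and to $X_{11}\subset X_{22}$ for $i=1,2$. By Lemma \ref{excisive}, all rectangles with vertices among the $p_{jk}$ are excisive.

\medskip
{\bf Step 1.} We split the homology of $X_{11}$.

Let $h$ be one of $\widetilde H_*$, $\widetilde H_*^{\sg_1}$, $\widetilde H_*^{\sg_2}$. The sequence \eqref{MV} holds for $h$, because $X_{00}$ contains fixed points of each $\sg_i$. By Lemma \ref{contract}, the maps $h(X_{00})\to h(X_{11})$ and $h(X_{11})\to h(X_{22})$ are zero. Define
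\[
V_1(h)=\ker\big(h(X_{11})\to h(X_{21})\big),\qquad V_2(h)=\ker\big(h(X_{11})\to h(X_{12})\big).
\]
We claim that
\begin{equation}\label{split}
h(X_{11})=V_1(h)\oplus V_2(h).
\end{equation}
Consider \eqref{MV} for the square $(X_{11},X_{21},X_{12},X_{22})$. Let $z\in h(X_{11})$ have image $z_{21}\in h(X_{21})$. Then $(z_{21},0)$ maps to zero in $h(X_{22})$, so it is the image of some $z'\in h(X_{11})$. Thus $z'\in V_2(h)$ and $z-z'\in V_1(h)$.

Next, $V_1(h)\cap V_2(h)$ is the image of $\partial$. The square $(X_{00},X_{20},X_{02},X_{22})$ maps into the previous one by inclusions. By naturality, $\partial$ factors through $h(X_{00})\to h(X_{11})$, so $\partial=0$. This proves \eqref{split}.

The maps in \eqref{transfer} commute with inclusions, so they respect the decomposition \eqref{split}. Hence, for $i=1,2$, the spaces $W=V_i(\widetilde H_*)$ and $W^\sg=V_i(\widetilde H_*^{\sg_i})$ form an exact sequence of the shape \eqref{transfer}.

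\medskip
{\bf Step 2.} We prove that $\dim H_*(X_{11})<\infty$, and that for large $l$
\begin{equation}\label{vanish}
H_l^{\sg_1}(X_{21},X_{11})=0,\qquad H_l^{\sg_2}(X_{12},X_{11})=0,\qquad H_l^{-\mathrm{Id}}(X_{11})=0.
\end{equation}

Let $X'_{jk}=X_{(1+\delta)p_{jk}}$. For small $\delta>0$, the inclusions $X_{jk}\subset X_{jk}'$ are equivalences by Lemma \ref{chamber}. For $u\in S$ and $\tau\in[0,1]$, the element $u^\tau=(1-\tau)u+\tau P_nu$ satisfies $\|u^\tau\|_H\le1$, and $|u^\tau-u|_4\to0$ uniformly as $n\to\infty$. So for large $n$ the homotopy $u\mapsto u^\tau/\|u^\tau\|_H$ maps each $X_{jk}$ into $X'_{jk}$. It commutes with $\sg_1,\sg_2$ and ends in $Z_{jk}=X'_{jk}\cap H_n$. In view of (T1), each group under consideration therefore injects into the corresponding group of the sets $Z_{jk}$.

The $Z_{jk}$ are open semialgebraic subsets of a finite-dimensional sphere, so they have finite-dimensional homology. On the fixed set of $\sg_1$ we have $A_1=0$, so $Z_{21}$ and $Z_{11}$ contain the same fixed points of $\sg_1$. On the fixed set of $\sg_2$ we have $A_2=0$, so $Z_{12}$ and $Z_{11}$ contain the same fixed points of $\sg_2$. Finally, $-\mathrm{Id}$ has no fixed point. Now (T2) gives \eqref{vanish}.

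\medskip
{\bf Step 3.} We count dimensions.

The space $V_1(\widetilde H_*^{\sg_1})$ is the image of $H^{\sg_1}_{*+1}(X_{21},X_{11})$ under the boundary map, so it vanishes in high degrees. By Step 1 and (T3), $\dim V_1(\widetilde H_*)$ is even. In the same way, using $\sg_2$, $\dim V_2(\widetilde H_*)$ is even. By \eqref{split}, $\dim\widetilde H_*(X_{11})$ is even.

On the other hand, (T3) applied to $-\mathrm{Id}$ shows that $\dim H_*(X_{11})$ is even. Since $X_{11}\neq\emptyset$, these two dimensions differ by one. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}.]
By the strong maximum principle, a component of a nontrivial solution which does not change sign is positive or negative. Also $\|u\|_H^2\le C|u|_\infty^4$ for every solution. So Theorem \ref{th3} and the symmetries $\sg_i$ give, locally uniformly in $(\mu_1,\mu_2,\bb)\in(0,\infty)^3$,
\begin{equation}\label{large}
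\text{nontrivial solutions with $\|u\|_H$ large are sign-changing.}
\end{equation}
Hence $(P)$ holds as soon as the nontrivial solutions are unbounded in $H$, that is, for $m\in\bigcap_{T\in\mathbb N}\cG_T$.

Suppose that $\cU(I,T_0)$ contains no degenerate crossing. Apply Lemma \ref{parity} to the subintervals of $I$ and to each $T\ge T_0$. It shows that the interior of $\cG_T$ is dense in $I$. Thus $\bigcap_T\cG_T$ is residual in $I$. If $\rho\notin\mathcal C$ we can take $I=(0,\infty)$, and $(2)$ follows.

For $(3)$, let $\rho>0$ be arbitrary and let $I$ have compact closure in $(0,\infty)$. Choose $T_0$ so that \eqref{large} applies when $m\in I$ and $\|u\|_H^2>T_0$. If $\cU(I,T_0)$ contains no degenerate crossing, we have just seen that $(P)$ holds for some $m\in I$. If it contains one, $(s,t)$, then by \eqref{scale} there are uncountably many sign-changing solutions for $m=s/t\in I$.

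For $(1)$, fix $\bb>0$. Let $F_{T,n}$ be the set of $(\mu_1,\mu_2)\in[1/n,n]^2$ for which \eqref{sys} has a solution with $T\le\|u\|_H\le n$ and $\|u_i\|_{\la_i}\ge1/n$ for $i=1,2$. This set is compact, since bounded sequences of solutions have strongly convergent subsequences. The nontrivial solutions are unbounded exactly on the Borel set $\bigcap_T\bigcup_nF_{T,n}$. By the proof of $(2)$, its sections $\{\mu_2=\text{const}\}$ are residual for all but countably many $\mu_2$. By the Kuratowski--Ulam theorem, the set is residual in $(0,\infty)^2$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Fix $\mu_1,\mu_2>0$. In this section the constants do not depend on $k$ or on $\bb\ge1$. Let
\[
\Psi_\bb(u)=\int_\Om(\mu_1u_1^4+2\bb u_1^2u_2^2+\mu_2u_2^4),
\]
and define
\[
c_k(\bb)=\sup_{D\subset S}\ \min_{u\in D}\Psi_\bb(u),\qquad
d_k=\sup_{D\subset H_0^1(\Om)\setminus\{0\}}\ \min_{v\in D}\frac{|v|_4^4}{\|v\|_{\la_1}^4}.
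\]
In both cases $D$ runs over the compact symmetric sets of Krasnoselskii genus at least $k$. By the Lusternik--Schnirelmann theorem (see \cite{St}), $c_k(\bb)>0$ is a critical value of $\Psi_\bb|_S$. A set of genus greater than $2n$ meets $H_n^\perp$, so $c_k(\bb)\to0$ as $k\to\infty$.

If $u$ is a critical point at level $c_k(\bb)$, then $u/\sqrt{c_k(\bb)}$ solves \eqref{sys}. If this solution is semi-trivial, then $c_k(\bb)$ belongs to
\[
\mathcal T=\{\mu_i/s:s\in\Sigma_i,\ i=1,2\}.
\]
This set does not depend on $\bb$, and it is countable by Lemma \ref{count}.

\begin{lemma}\label{growth}
There is $C_0\ge1$ such that, for infinitely many $k$, we have $c_{2k}(\bb)\ge\bb\,c_{2k}(1)/C_0$ for all $\bb\ge1$.
\end{lemma}

\begin{proof}
The odd map $v\mapsto(v,v)/\|(v,v)\|_H$ gives $c_{2k}(\bb)\ge c\bb d_{2k}$.

Next let $D\subset S$ have genus at least $2k$, and let $a=\min_D\Psi_1$. For a suitable $c$, the two sets $D_i=\{u\in D:|u_i|_4^4\ge ca\}$ cover $D$. One of them has genus at least $k$, and so does its image under $u\mapsto u_i$. Since $\|u_i\|_{\la_1}\le C$ on $S$, we obtain $c_{2k}(1)\le Cd_k$.

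Finally, place rescaled copies of one test function in $k$ disjoint balls of radius $r=ck^{-1/N}$ in $\Om$. On their span, $|v|_4^4\ge cr^{4-N}k^{-1}\|v\|_{\la_1}^4$. Thus $d_k\ge ck^{-4/N}\ge ck^{-2}$. This forces $d_{2k}\ge d_k/8$ for infinitely many $k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}.]
For $\bb\le\bb'$ we have $\Psi_\bb\le\Psi_{\bb'}\le(\bb'/\bb)\Psi_\bb$. So $f_k(\tau)=\log c_k(e^\tau)$ is nondecreasing and $1$-Lipschitz. Consider the increasing sequence of Borel sets
\[
Z_n=\{\tau\ge0:c_k(e^\tau)\in\mathcal T\text{ for all }k\ge n\}.
\]
The derivative of a Lipschitz function vanishes almost everywhere on each level set. As $\mathcal T$ is countable, $f_k'=0$ almost everywhere on $Z_n$ for $k\ge n$. Taking $k\ge n$ as in Lemma \ref{growth}, we get for every $L>0$
\[
L-\log C_0\le f_{2k}(L)-f_{2k}(0)\le L-|Z_n\cap[0,L]|.
\]
Hence $Z=\bigcup_nZ_n$ has measure at most $\log C_0$. Put $\mathcal B=\{e^\tau:\tau\in Z\}$, so that $\int_{\mathcal B}d\bb/\bb\le\log C_0$.

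If $\bb\in[1,\infty)\setminus\mathcal B$, then $c_k(\bb)\notin\mathcal T$ for infinitely many $k$. The corresponding solutions are nontrivial, and their norms $c_k(\bb)^{-1/2}$ tend to infinity. By \eqref{large}, $(P)$ holds.
\end{proof}

\section{Proof of Theorem \ref{th3}}

All constants in this section are uniform over the given compact set of coefficients. In arguments with sequences of solutions we pass to a subsequence along which the coefficients converge. Put $Q(\xi)=\mu_1\xi_1^4+2\bb\xi_1^2\xi_2^2+\mu_2\xi_2^4$, which is comparable to $|\xi|^4$. Every solution satisfies $\|u\|_H^2=\int_\Om Q(u)$.

Let $u$ be a solution with $u_j>0$, and let $\vp\in C_c^\infty(\Om)$. Testing the $j$-th equation with $\vp^2/u_j$ gives $\int_\Om(\mu_ju_j^2+\bb u_{3-j}^2)\vp^2\le\|\vp\|_{\la_j}^2$. Since $\bb>0$, Poincar\'e's inequality yields
\begin{equation}\label{form}
\int|u|^2\vp^2\le C_*\int|\nabla\vp|^2 .
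\end{equation}
This is our only use of positivity. Inequality \eqref{form} is invariant under the scaling $u\mapsto ru(x_0+r\,\cdot)$. The constant $C_*$ may be large, so \eqref{form} does not say that $u$ is stable.

\begin{lemma}\label{liouville}
Let $U:\R^N\to\R^2$ be a bounded smooth solution of $-\Delta U=\frac14\nabla Q(U)$ which satisfies \eqref{form} for all $\vp\in C_c^\infty(\R^N)$. Then $U=0$.
\end{lemma}

\begin{proof}
For $N=2$, insert logarithmic cut-off functions in \eqref{form}. Let $N=3$, and put
\[
e=|\nabla U|^2+|U|^4,\qquad\cE(D)=\int_De.
\]
In Steps 1 and 2 the constants do not depend on $U$. We have the identity $\int_{B_t}|\nabla U|^2=\int_{B_t}Q(U)+\int_{\partial B_t}U\cdot\partial_\nu U$ and the Pohozaev identity
\[
\frac14\int_{B_t}Q(U)=t\int_{\partial B_t}\Big(\frac{Q(U)}4+|\partial_\nu U|^2-\frac{|\nabla U|^2}2\Big)+\frac12\int_{\partial B_t}U\cdot\partial_\nu U.
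\]
Together they give
\begin{equation}\label{poh}
\cE(B_1)\le C\int_{\partial B_t}e+C\qquad\text{for all }t\in[1,2].
\end{equation}

\medskip
{\bf Step 1.} We prove that, for $\e\in(0,1)$,
\begin{equation}\label{small}
\int_{B_{4r}(z)}|U|^2\le\e r\quad\Longrightarrow\quad\cE(B_r(z))\le C\e^{1/3}\cE(B_{4r}(z))+C/r.
\end{equation}

By scaling, let $z=0$ and $r=1$. Put $L=\cE(B_4)+1$. Since $|\Delta U|\le C|U|^3$, interior $L^{4/3}$ estimates give $\|U\|_{W^{2,4/3}(B_2)}\le CL^{3/4}$. By the Gagliardo--Nirenberg inequality,
\[
\|\nabla U\|_{L^{8/5}(B_2)}\le C\|U\|_{W^{2,4/3}(B_2)}^{1/2}\|U\|_{L^2(B_2)}^{1/2}\le CL^{3/8}\e^{1/4}.
\]
Hence there is $t\in[1,2]$ such that, on $\Gamma=\partial B_t$,
\[
\big\||\nabla U|+|D^2U|\big\|_{L^{4/3}(\Gamma)}\le CL^{3/4},\quad
\|\nabla U\|_{L^{8/5}(\Gamma)}\le CL^{3/8}\e^{1/4},\quad\int_\Gamma|U|^2\le C\e.
\]
As $\Gamma$ is two-dimensional, $W^{1,4/3}(\Gamma)\subset L^4(\Gamma)$. Applying this to the Cartesian components of $\nabla U$, we get $\|\nabla U\|_{L^4(\Gamma)}\le CL^{3/4}$. The inequalities of H\"older and Ladyzhenskaya now give
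\begin{align*}
\int_\Gamma|\nabla U|^2&\le\|\nabla U\|_{L^4(\Gamma)}^{2/3}\|\nabla U\|_{L^{8/5}(\Gamma)}^{4/3}\le C\e^{1/3}L,\\
\int_\Gamma|U|^4&\le C\int_\Gamma|U|^2\int_\Gamma(|\nabla U|^2+|U|^2)\le C\e L.
\end{align*}
So \eqref{small} follows from \eqref{poh}.

\medskip
{\bf Step 2.} We prove, with no smallness assumption, that for every $\e\in(0,1)$
\begin{equation}\label{feedback}
\cE(B_1)\le C\e^{1/3}\cE(B_4)+C_\e.
\end{equation}

Let $\omega$ be the measure $|U|^2dx$ restricted to $B_3$. By \eqref{form}, its mass is at most $C$. Let $w$ be its Newtonian potential. By density and Fatou's lemma, \eqref{form} holds for $\vp=w$, so
\[
\int|\nabla w|^2=\int w\,d\omega\le C\Big(\int w^2|U|^2\Big)^{1/2}\le C\Big(\int|\nabla w|^2\Big)^{1/2}.
\]
This gives the classical energy bound $\iint|x-y|^{-1}d\omega(x)d\omega(y)\le C$.

For $j\ge7$ let $r_j=2^{-j}$. Call a lattice point $z\in r_j\mathbb Z^3\cap B_{5/2}$ \emph{bad} if $\omega(B_{4r_j}(z))>\e r_j$, and let $n_j$ be the number of bad points. The balls $B_{4r_j}(z)$ lie in $B_3$ and have bounded overlap. Therefore
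\[
\e^2\sum_jn_jr_j\le\sum_j\frac1{r_j}\sum_z\omega(B_{4r_j}(z))^2\le C\sum_j\frac{(\omega\otimes\omega)\{|x-y|<8r_j\}}{r_j}\le C.
\]
So $n_jr_j\le1/10$ for some $j$ bounded in terms of $\e$. Fix this $j$ and write $r=r_j$.

Consider the $1/r$ shells $D_k=\{1+kr\le|x|<1+(k+1)r\}$, $0\le k<1/r$. They are covered by the balls $B_r(z)$, and each ball meets at most three shells. Hence at least half of the shells meet no ball $B_r(z)$ with $z$ bad. The $5r$-neighbourhoods $D_k^*$ of the shells have bounded overlap, so one of these shells also satisfies $\cE(D_k^*)\le Cr\,\cE(B_4)$. Summing \eqref{small} over the at most $Cr^{-2}$ balls which meet it, we get
\[
\cE(D_k)\le C\e^{1/3}r\,\cE(B_4)+Cr^{-3}.
\]
Some sphere $\partial B_t\subset D_k$ has $\int_{\partial B_t}e\le\cE(D_k)/r$. Now \eqref{poh} gives \eqref{feedback}.

\medskip
{\bf Step 3.} We conclude by iteration.

Let $g(R)=R\,\cE(B_R)$. Fix $\e$ so that $C\e^{1/3}\le4^{-5}$ in \eqref{feedback}, and apply \eqref{feedback} to $RU(R\,\cdot)$. This gives $g(R)\le4^{-5}g(4R)+C_\e$ for all $R>0$. Since $U$ and $\nabla U$ are bounded, $g(R)=O(R^4)$. Iterating, we obtain $g\le2C_\e$. So $\cE(B_R)\to0$ as $R\to\infty$, and $U=0$.
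\end{proof}

Let $d(x)=\operatorname{dist}(x,\partial\Om)$. In place of a Liouville theorem in a half-space, we show that concentration near $\partial\Om$ produces a large normal derivative.

\begin{lemma}\label{boundary}
The solutions of \eqref{sys} which satisfy \eqref{form} have the following properties, with constants independent of the solution.
\begin{itemize}
\item[$(i)$] $|u(x)|\le C_1/d(x)$ in $\Om$.
\item[$(ii)$] For each $\eta>0$ there are $k,c,\delta_0>0$ such that, if $d(x)\le\delta_0$ and $d(x)|u(x)|\ge\eta$, then
\[
\int_{\partial\Om\cap B_{kd(x)}(x)}|\partial_\nu u|^2\ge c\,d(x)^{N-5}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Extend $u$ by zero. Given $\ell>0$ and $x$ with $u(x)\ne0$, there is $y\in\Om$ such that $M=|u(y)|$ satisfies
\begin{equation}\label{doubling}
M\ge|u(x)|,\qquad|y-x|\le2\ell/|u(x)|,\qquad|u|\le2M\ \text{ on }B_{\ell/M}(y).
\end{equation}
Indeed, start from $y=x$. As long as the last condition fails, move to a point of that ball where $|u|>2M$. The process stops because $u$ is bounded, and the steps are dominated by a geometric series. Put $U(z)=u(y+z/M)/M$. Then $|U(0)|=1$ and $|U|\le2$ on $B_\ell$, and $U$ solves \eqref{sys} on the rescaled domain with $\la_i/M^2$ in place of $\la_i$.

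If $(i)$ fails, there are solutions $u^n$ and points $x_n$ with $d(x_n)|u^n(x_n)|\ge4n$. Apply \eqref{doubling} with $\ell=n$. Then $d(y_n)\ge d(x_n)/2$, so $M_nd(y_n)\ge2n$ and $M_n\to\infty$. By elliptic estimates, a subsequence of the rescaled functions converges locally smoothly to a bounded entire solution with $|U(0)|=1$. It satisfies \eqref{form}, which contradicts Lemma \ref{liouville}.

For $(ii)$, apply \eqref{doubling} with $\ell=C_1+2$. Then $M\ge\eta/d(x)$, and $B_{\ell/M}(y)\subset B_{kd(x)}(x)$ with $k=3\ell/\eta$. So it suffices to prove that, for large $M$,
\[
\int_{\partial\Om\cap B_{\ell/M}(y)}|\partial_\nu u|^2\ge cM^{5-N}.
\]
Suppose not. Then there is a sequence with $M_n\to\infty$ for which the integral of $|\partial_\nu U_n|^2$ over the rescaled boundary in $B_\ell$ tends to zero. By $(i)$, this boundary is within distance $C_1$ of the origin. By elliptic estimates up to the boundary, a subsequence of $U_n$ converges in $C^1$, after flattening, to a solution $U$ on the intersection of $B_{\ell-1}$ with a half-space. We have $|U(0)|=1$, and $U=\partial_\nu U=0$ on the flat part of the boundary, which is nonempty.

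The extension of $U$ by zero is then a weak solution in $B_{\ell-1}$ which vanishes on an open set. Each component solves a linear Schr\"odinger equation with bounded potential. Unique continuation gives $U=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}.]
Take a smooth vector field $\xi$ equal to the outer normal on $\partial\Om$. Multiplying \eqref{sys} by $\xi\cdot\nabla u$ and integrating by parts, we get Rellich's estimate
\begin{equation}\label{rellich}
\int_{\partial\Om}|\partial_\nu u|^2\le C\int_\Om\big(|\nabla u|^2+|u|^2+Q(u)\big)\le C\|u\|_H^2.
\end{equation}
Let $D=\{x\in\Om:d(x)|u(x)|\ge\eta\}$. By Lemma \ref{boundary}-$(i)$,
\[
\|u\|_H^2\le C\int_\Om|u|^4\le C\eta^2\int_\Om\frac{|u|^2}{d^2}+C\int_Dd^{-4}.
\]
By Hardy's inequality we can fix $\eta$, independently of $u$, so that $\|u\|_H^2\le C\int_Dd^{-4}$. For $0<\delta\le\delta_0$, Lemma \ref{boundary}-$(ii)$, Fubini's theorem and \eqref{rellich} give
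\begin{align*}
\int_{D\cap\{d<\delta\}}d^{-4}&\le C\int_{\{d<\delta\}}d(x)^{1-N}\int_{\partial\Om\cap B_{kd(x)}(x)}|\partial_\nu u(y)|^2\,dS_y\,dx\\
&\le C\int_{\partial\Om}|\partial_\nu u(y)|^2\int_{B_{k\delta}(y)}|x-y|^{1-N}dx\,dS_y\le C\delta\|u\|_H^2.
\end{align*}
Hence $\|u\|_H^2\le C\delta\|u\|_H^2+C\delta^{-4}$, with $C$ independent of $\delta$. Choosing $\delta$ small, we obtain $\|u\|_H\le C$. The cubic terms are subcritical for $N\le3$, so the usual bootstrap gives the bound in $L^\infty(\Om)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A. Bahri, Topological results on a certain class of functionals and application, {\it J. Funct. Anal.} 41 (1981), 397--427.

\bibitem{CLZ} Z. Chen, C.-S. Lin and W. Zou, Infinitely many sign-changing and semi-nodal solutions for a nonlinear Schr\"odinger system, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 15 (2016), 859--897.

\bibitem{CLZ2} Z. Chen, C.-S. Lin and W. Zou, Multiple sign-changing and semi-nodal solutions for coupled Schr\"odinger equations, {\it J. Differential Equations} 255 (2013), 4289--4311.

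\bibitem{CS} M. Clapp and A. Szulkin, Solutions to indefinite weakly coupled cooperative elliptic systems, arXiv:2003.12343.

\bibitem{DWW} E. N. Dancer, J. Wei and T. Weth, A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 953--969.

\bibitem{FM} P. Feehan and M. Maridakis, \L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces, {\it J. Reine Angew. Math.} 765 (2020), 35--67.

\bibitem{H} A. Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{IMN} K. Irie, F. C. Marques and A. Neves, Density of minimal hypersurfaces for generic metrics, {\it Ann. of Math.} 187 (2018), 963--972.

\bibitem{LM} H. Li and O. H. Miyagaki, A Liouville-type theorem for the coupled Schr\"odinger systems and the uniqueness of the sign-changing radial solutions, arXiv:2401.15831.

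\bibitem{LMW} H. Li, O. H. Miyagaki and Z.-Q. Wang, Global bifurcations of nodal solutions for coupled elliptic equations, arXiv:2502.08912.

\bibitem{LLW} J. Liu, X. Liu and Z.-Q. Wang, Multiple mixed states of nodal solutions for nonlinear Schr\"odinger systems, {\it Calc. Var. Partial Differential Equations} 52 (2015), 565--586.

\bibitem{LW} Z. Liu and Z.-Q. Wang, Vector solutions with prescribed component-wise nodes for a Schr\"odinger system, {\it Anal. Theory Appl.} 35 (2019), 288--311.

\bibitem{MMP} L. A. Maia, E. Montefusco and B. Pellacci, Infinitely many nodal solutions for a weakly coupled nonlinear Schr\"odinger system, {\it Commun. Contemp. Math.} 10 (2008), 651--669.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, {\it Duke Math. J.} 139 (2007), 555--579.

\bibitem{Q} P. Quittner, Liouville theorem and a priori estimates of radial solutions for a non-cooperative elliptic system, {\it Nonlinear Anal.} 222 (2022), 112971.

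\bibitem{QS} P. Quittner and Ph. Souplet, Optimal Liouville-type theorems for noncooperative elliptic Schr\"odinger systems and applications, {\it Comm. Math. Phys.} 311 (2012), 1--19.

\bibitem{SW} Y. Sato and Z.-Q. Wang, On the multiple existence of semi-positive solutions for a nonlinear Schr\"odinger system, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 1--22.

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, {\it Ann. of Math.} 118 (1983), 525--571.

\bibitem{S} B. Sirakov, Least energy solitary waves for a system of nonlinear Schr\"odinger equations in $\R^n$, {\it Comm. Math. Phys.} 271 (2007), 199--221.

\bibitem{So} Ph. Souplet, The proof of the Lane--Emden conjecture in four space dimensions, {\it Adv. Math.} 221 (2009), 1409--1427.

\bibitem{St} M. Struwe, {\it Variational Methods}, 4th edition, Springer, 2008.

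\end{thebibliography}

\end{document}
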